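\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Haus}{\mathcal H^1}
\newcommand{\HW}{C_{\mathrm{HW}}}

\title{The sharp Hayman--Wu theorem by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ivanisvili's theorem that the preimage of a line under
a conformal map of the unit disk has length at most $\pi^2$. The proof examines
a single Green potential at its maximum point.
\end{abstract}

\section{Introduction}

Let $\D$ be the unit disk and let $\Haus$ denote length. The Hayman--Wu constant
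$\HW$ is the least upper bound of $\Haus(\phi^{-1}(L))$ over all univalent
functions $\phi:\D\to\C$ and all lines $L$.

\begin{theorem}[Ivanisvili \cite{Ivanisvili}]\label{thm:main}
If $\phi$ maps $\D$ conformally onto a simply connected domain
$\Omega\subsetneq\C$, then every line $L$ satisfies
\[
  \Haus\bigl(\phi^{-1}(L\cap\Omega)\bigr)\le\pi^2.
\]
In view of {\O}yma's examples, it follows that $\HW=\pi^2$.
\end{theorem}

The finiteness of $\HW$ is the theorem of Hayman and Wu \cite{HaymanWu}. The
bounds $\pi^2\le\HW\le4\pi$ are due to {\O}yma \cite{OymaHarmonic,OymaConstant},
and Rohde \cite{Rohde} excluded the value $4\pi$. The upper bound $\pi^2$ was
known for $L\subset\Omega$ from the work of Brown Flinn \cite{BrownFlinn}, and in
further cases from that of Crane \cite{Crane}, before Ivanisvili established it
in general. His proof, the only earlier one known to us, approximates $\Omega$ by
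analytic Jordan domains and intersects each with its mirror image. It then
uniformizes the components meeting $L$ and estimates them one at a time, using a
factorization and the Herglotz representation.

The proof below works directly in $\Omega$ and treats the whole line at once. It
needs no description of the components, no boundary extension of conformal maps,
and no representation theorem. The plan is as follows. Take $L=\R$, and let $u$
be the Green potential of hyperbolic arclength $\rho(x)\,dx$ on $\Omega\cap\R$,
cut off to have compact support. The value $u(\phi(0))$ dominates the
corresponding part of the length we want. The maximum $M$ of $u$ is attained at a
real point $a$, where $y\mapsto u(a+iy)$ has a corner. The slope drops there by
at most $2\pi\rho(a)$, by direct computation, and by at least $(2M/\pi)\rho(a)$,
by the maximum principle (Lemma~\ref{lem:corner}). Hence $M\le\pi^2$.

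Several ingredients are borrowed. The intersection of $\Omega$ with its mirror
image is used in \cite{OymaHarmonic,Rohde,Ivanisvili}, as is the fact that one of
any two conjugate points on its boundary lies on $\partial\Omega$. Our
majorization of length by a potential is akin to the Schwarz--Pick bound for the
zero-free factor in \cite{Ivanisvili}. Comparing $h(z)-h(\overline z)$ with a
barrier is a classical way to estimate a gradient
\cite[Section~3.4]{GilbargTrudinger}, and is the analytic counterpart of mirror
coupling of Brownian motions \cite{Cranston}. Formula \eqref{eq:jump} is the
usual jump relation for a single-layer potential. What we add is the use of the
Green potential itself as the barrier, at its own maximum point.

We write $f=\phi^{-1}$ and
\[
  \rho(z)=\frac{2|f'(z)|}{1-|f(z)|^2},
  \qquad
  g(z,w)=\log\left|\frac{1-\overline{f(w)}f(z)}{f(z)-f(w)}\right|>0
\]
for the hyperbolic density and the Green function of $\Omega$. Boundaries are
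taken in the Riemann sphere, with $\overline\infty=\infty$. The maximum principle
is used in the following form: if $v$ is harmonic on an open set $W\subset\C$,
not necessarily connected, and $\limsup_{z\to\zeta}v(z)\le c$ for every
$\zeta\in\partial W$, then $v\le c$ on $W$.

\section{The corner estimate}

\begin{lemma}[Corner lemma]\label{lem:corner}
Let $u:\Omega\to[0,M]$ be continuous, harmonic on $\Omega\setminus\R$, and tend
to $0$ at every point of $\partial\Omega$. If $u(a)=M$ at a point
$a\in\Omega\cap\R$, then
\begin{equation}\label{eq:corner}
  \liminf_{y\downarrow0}\frac{2u(a)-u(a+iy)-u(a-iy)}{y}
  \ge\frac{2M}{\pi}\,\rho(a).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
  b=e^{i\theta}\,\frac{f-f(a)}{1-\overline{f(a)}f},
  \qquad
  h=\operatorname{Im}\log\frac{1+b}{1-b},
\]
where the logarithm is principal and $\theta$ is chosen so that $b'(a)>0$. Then
$|b|<1$, $b(a)=0$ and $b'(a)=\rho(a)/2$. So $h$ is harmonic on $\Omega$, and
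\begin{equation}\label{eq:h}
  |h|<\frac\pi2,
  \qquad
  h(a\pm iy)=\pm\rho(a)y+O(y^2).
\end{equation}
On the open set
$W=\{z:\operatorname{Im}z>0,\ z\in\Omega,\ \overline z\in\Omega\}$ consider the
harmonic function
\[
  v(z)=u(z)+u(\overline z)+\frac M\pi\bigl(h(z)-h(\overline z)\bigr).
\]
Each of its three terms is at most $M$. Let $z\to\zeta\in\partial W$. If $\zeta$
or $\overline\zeta$ lies on $\partial\Omega$, then one of the first two terms
tends to $0$. Otherwise both points lie in $\Omega$; since $\zeta\notin W$, the
point $\zeta$ is real, and the third term tends to $0$. In both cases
$\limsup v(z)\le2M$. By the maximum principle, $v\le2M=2u(a)$ on $W$.

For small $y>0$ we have $a+iy\in W$, and therefore, by \eqref{eq:h},
\[
  2u(a)-u(a+iy)-u(a-iy)
  \ge\frac M\pi\bigl(h(a+iy)-h(a-iy)\bigr)
  =\frac{2M}\pi\rho(a)y+O(y^2).\qedhere
\]
\end{proof}

\section{The compactly supported case}

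Let $\sigma\ge0$ be a continuous function on $\R$ with nonempty compact support
$K\subset\Omega\cap\R$, and suppose that $\sigma\le\rho$ on $K$. We show that
\begin{equation}\label{eq:compact}
  u(z):=\int_K g(z,x)\sigma(x)\,dx\le\pi^2,
  \qquad z\in\Omega.
\end{equation}

\smallskip
\noindent\emph{The maximum point.}
Since $f$ is univalent, $(f(z)-f(w))/(z-w)$ extends to a holomorphic function
without zeros on $\Omega\times\Omega$. Thus $g(z,w)+\log|z-w|$ is smooth there
and harmonic in $z$, and
\begin{equation}\label{eq:split}
  u(z)=H(z)-\int_\R\log|z-x|\,\sigma(x)\,dx,
  \qquad H\text{ harmonic on }\Omega.
\end{equation}
This shows that $u$ is harmonic on $\Omega\setminus K$. It is also continuous on
$\Omega$: at $z=s+iy$ the integral equals $\int\log|iy-t|\,\sigma(s+t)\,dt$, and
for bounded $z$ this integrand is dominated by $C(1+|\log|t||)$ and vanishes
outside a fixed bounded interval.

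As $z\to\partial\Omega$ we have $|f(z)|\to1$, so $g(z,x)\to0$ uniformly for
$x\in K$, and $u(z)\to0$. Let $M=\max_Ku$, attained at $a\in K$. The maximum
principle on $\Omega\setminus K$ gives $u\le M$ on $\Omega$. Hence $u$ satisfies
the hypotheses of Lemma~\ref{lem:corner}.

\smallskip
\noindent\emph{The size of the corner.}
By \eqref{eq:split}, the smoothness of $H$, and the substitution $x=a+yt$,
\begin{align*}
  2u(a)-u(a+iy)-u(a-iy)
  &=\int_\R\log\Bigl(1+\frac{y^2}{(x-a)^2}\Bigr)\sigma(x)\,dx+O(y^2)\\
  &=y\int_\R\log(1+t^{-2})\,\sigma(a+yt)\,dt+O(y^2).
\end{align*}
The function $\log(1+t^{-2})$ has the primitive $t\log(1+t^{-2})+2\arctan t$, so
its integral over $\R$ is $2\pi$. By dominated convergence,
\begin{equation}\label{eq:jump}
  \lim_{y\downarrow0}\frac{2u(a)-u(a+iy)-u(a-iy)}{y}
  =2\pi\sigma(a)\le2\pi\rho(a).
\end{equation}
Since $\rho(a)>0$, comparison with \eqref{eq:corner} gives $M\le\pi^2$, which is
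\eqref{eq:compact}.

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rotating and translating $\Omega$, we may take $L=\R$, and we may suppose that
$\Omega\cap\R\ne\emptyset$. Let $\sigma$ in \eqref{eq:compact} increase to $\rho$
on the open subset $\Omega\cap\R$ of $\R$. By monotone convergence,
\begin{equation}\label{eq:potential}
  \int_{\Omega\cap\R}g(z,x)\rho(x)\,dx\le\pi^2,
  \qquad z\in\Omega.
\end{equation}
Now take $z=\phi(0)$, so that $g(z,x)=\log(1/|f(x)|)$. Since
$1-r^2\le2\log(1/r)$ for $0\le r<1$,
\[
  \Haus\bigl(f(\Omega\cap\R)\bigr)
  =\int_{\Omega\cap\R}|f'(x)|\,dx
  \le\int_{\Omega\cap\R}\rho(x)\log\frac1{|f(x)|}\,dx
  \le\pi^2.
\]
Thus $\HW\le\pi^2$. For the opposite inequality we quote, as does
\cite{Ivanisvili}, the theorem of {\O}yma \cite{OymaConstant}: for each
$\varepsilon>0$ there are a univalent $\phi:\D\to\C$ and a line $L$ with
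$\Haus(\phi^{-1}(L))>\pi^2-\varepsilon$.
\end{proof}

\begin{remark}[Spherical length]
Estimate \eqref{eq:potential} gives more than Theorem~\ref{thm:main}. The
inequality $\tanh t<t$ with $t=\log(1/r)$ reads
\[
  \frac2{1+r^2}<\frac{2\log(1/r)}{1-r^2},
  \qquad 0<r<1.
\]
Hence $\phi^{-1}(L\cap\Omega)$ has length strictly less than $\pi^2$ even in the
spherical metric $2|dz|/(1+|z|^2)$, which exceeds the Euclidean metric on $\D$.
Crane \cite[Theorem~1]{Crane} proved this under an additional hypothesis on the
intersection of $\Omega$ with its mirror image. In particular, the supremum
defining $\HW$ is not attained.
\end{remark}

\end{document}
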